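\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\ein}{Ein}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\bar\lambda}}
\newcommand{\ha}{{\hat\alpha}}
\newcommand{\hb}{{\hat\beta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
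\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The extended 2D Toda lattice via closed forms]{Closed forms and principal hierarchies: a short proof for the extended 2D Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlet and Mertens proved that the Principal hierarchy of the infinite-dimensional Frobenius manifold $M_0$ of Carlet, Dubrovin and Mertens is an extension of the dispersionless 2D Toda hierarchy. We give a short proof of their theorem, including the Levelt basis of deformed flat coordinates. The product of the differentials of two contour integrals $\oint F(\la,\bla)\,dz/z$ is a closed $1$-form, because a holomorphic $2$-form in two variables is always closed. Cartan's formula for the unit vector field turns this fact into the deformed flatness equation.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

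A Frobenius manifold carries a flat deformation of its Levi-Civita connection. The flat coordinates of this deformation, put in Levelt normal form, generate the Hamiltonians of an integrable system, the Principal hierarchy~\cite{D96,D99,DZ01}. Carlet, Dubrovin and Mertens~\cite{CDM} constructed an infinite-dimensional Frobenius manifold $M_0$ out of the Lax symbols of the dispersionless 2D Toda hierarchy~\cite{TT95} and found its primary flows. The whole Principal hierarchy of $M_0$ was then determined by Carlet and Mertens~\cite{CM}.

The bulk of the proof in~\cite{CM} is the verification of the deformed flatness equation along $M_0$. The Christoffel symbols and the multiplication operator are computed in adapted coordinates, the equation is split into three directions and then into components, and the resulting Laurent projections are compared. In this article we replace that verification by two observations.

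First, the product of the differentials of two contour integrals of functions of the Lax symbols is the integral over the circle of a closed $2$-form, so it is closed (Lemma~\ref{closed}). Second, the metric is the contraction of the product with the unit vector field $e$, and translation along $e$ preserves the product. For two such integrals $f$, $g$, Cartan's formula therefore gives
\begin{equation}\label{cartan}
d\,\eta(df,dg)=d(\pa_ef)\cdot dg+df\cdot d(\pa_eg).
\end{equation}
The flat coordinates are themselves integrals of this kind, and when $g$ is one of them~\eqref{cartan} is the required equation. We use neither a formula for the Christoffel symbols, nor the inverse of the metric, nor the potential of $M_0$.

We now fix the notation and state the results, all three of which are due to~\cite{CM}. Let $D_0$ and $D_\infty$ be the closed discs into which the unit circle $\Sc$ divides the Riemann sphere, and let $\cH(K)$ denote the functions holomorphic near $K$. The affine space $M$ consists of the pairs $\hat\la=(\la,\bla)$ with
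\[
\la\in z+\cH(D_\infty),\qquad \bla=\bar u_{-1}z^{-1}+\bar u_0+\dots\in z^{-1}\cH(D_0).
\]
Put $w=\la+\bla$ and $s=(\bla-\la)/2$. The open set $M_1\subset M$ is defined by requiring that $\la$, $\bla$, $w$ do not vanish on $\Sc$ and have winding numbers $1$, $-1$, $1$. The open set $M_0\subset M_1$ is defined by requiring also that $w$ is injective on $\Sc$ and $w'\neq0$ there. For $f=\sum f_kz^k\in\cH(\Sc)$ we write
\[
f_+=\sum_{k\geq0}f_kz^k,\qquad f_-=f-f_+,\qquad
\av f=\frac1{2\pi i}\oint_{\Sc}f\,\frac{dz}z .
\]
A prime denotes $\pa_z$. On the loop space $\cL M=C^\infty(S^1,M)$, with loop variable $x$, we set $\{f,g\}=z(f'g_x-g'f_x)$ and
\[
L(f)=\big(-\{f_-,\la\},\ \{f_+,\bla\}\big).
\]

Let $c_p=1+\dots+\frac1p$, $c_0=0$, and
\[
A_p=\frac{(-\la)^p}{p!}\Big(\log\frac w\la+c_p-1\Big),\qquad
B_p=\frac{\bla^p}{p!}\big(\log(\bla w)-c_p-1\big).
\]
For $\ha\in\hat\Z=\Z\cup\{u,v\}$ and $p\geq0$ define
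\begin{align*}
Q_{\alpha,p}&=-\frac{w^{\alpha+1}}{\alpha+1}\,\frac{s^p}{p!}\quad(\alpha\neq-1),
&Q_{-1,p}&=-A_p-\frac{s^p}{p!},\\
Q_{v,p}&=B_p-A_p,
&Q_{u,p}&=\frac{\bla^{p+1}}{(p+1)!},
\end{align*}
and put $\theta_{\ha,p}=\av{Q_{\ha,p}}$ and $H_{\ha,p-1}=\int_{S^1}\theta_{\ha,p}\,dx$. The \emph{extended dispersionless 2D Toda hierarchy} is the system of Lax equations
\begin{equation}\label{lax}
\frac{\pa\hat\la}{\pa t^{\ha,p}}=L(Q_{\ha,p}),\qquad \ha\in\hat\Z,\quad p\geq0 .
\end{equation}
Finally let $\mu_\alpha=\alpha+\frac12$ for $\alpha\in\Z$, $\mu_u=\frac12$ and $\mu_v=-\frac12$.

\begin{maintheorem}\label{thmA}
The equations~\eqref{lax} define commuting flows on $\cL M_1$, which are tau-symmetric:
$\pa\theta_{\hb,q}/\pa t^{\ha,p}=\pa\theta_{\ha,p}/\pa t^{\hb,q}$.
In terms of the two Poisson brackets of the dispersionless 2D Toda hierarchy one has $\pa/\pa t^{\ha,p}=\{\cdot,H_{\ha,p}\}_1$ and, for $p\geq-1$,
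\[
\{\cdot,H_{\ha,p}\}_2=\big(p+\mu_\ha+\tfrac32\big)\{\cdot,H_{\ha,p+1}\}_1+2\delta_{\ha,v}\{\cdot,H_{u,p}\}_1 .
\]
Every dispersionless 2D Toda flow is a finite linear combination of the flows~\eqref{lax}.
\end{maintheorem}

The series $\theta_\ha(\zeta)=\sum_p\theta_{\ha,p}\zeta^p$ are entire in $\zeta$. They are the integrals listed in~\cite{CM}, because
\begin{align*}
\textstyle\sum_pA_p\zeta^p&=e^{-\la\zeta}\big(\log(w/\la)+\ein(-\la\zeta)-1\big),\\
\textstyle\sum_pB_p\zeta^p&=e^{\bla\zeta}\big(\log(\bla w)-\ein(\bla\zeta)-1\big),
\end{align*}
where $\ein(a)=\int_0^a(1-e^{-b})\,db/b$. Indeed $\sum c_pa^p/p!$ and $e^a\ein(a)$ both solve $df/da-f=(e^a-1)/a$ with $f(0)=0$.

\begin{maintheorem}\label{thmB}
The functions
\begin{equation}\label{y}
y_\ha=\zeta^{\mu_\ha}\theta_\ha(\zeta)+2\delta_{\ha,v}\,\zeta^{1/2}\log\zeta\;\theta_u(\zeta),\qquad\ha\in\hat\Z,
\end{equation}
form a Levelt basis of deformed flat coordinates on $M_0$.
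\end{maintheorem}

\begin{maintheorem}\label{thmC}
The Principal hierarchy of $M_0$ defined by this basis is the restriction of~\eqref{lax} to $\cL M_0$.
\end{maintheorem}

Analogous theorems for Frobenius manifolds related to Whitham hierarchies were obtained by Ma~\cite{Ma}, who also starts from an explicit formula for the connection, and by Ma, Wu and Zuo~\cite{MWZ}. A counterpart of our Lemma~\ref{prodlax} appears in~\cite{MWZ}; see~\cite{Sz} for the $r$-matrix origin of such products. In finite dimensions the closedness of $d\theta_{\ha,p}\cdot d\theta_{\hb,q}$ and the identity~\eqref{cartan} are familiar \emph{consequences} of deformed flatness, from which the two-point functions are built~\cite{D96,DZ01}. We run that argument backwards. Related passages from tau structures to Frobenius structures are made by Dubrovin, Liu and Zhang~\cite{DLZ} and by Rossi~\cite[Section~7]{Ro}, who recovers the product and metric of $M_0$ from two-point functions. The use of closed $2$-forms for dispersionless Lax equations goes back to~\cite{Kr,TT95}. What we believe to be new is the direct proof of Lemma~\ref{closed} and its use in Proposition~\ref{hess}. The remaining short steps (Lemma~\ref{DN}, Section~\ref{biham}, the equation in $\zeta$ and the Levelt factorization) follow the ideas of~\cite{CM}, and we prove them in full.

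Section~\ref{sec1} expresses the Lax equations through the product of $1$-forms, and proves the closedness lemma and Theorem~\ref{thmA}. Section~\ref{sec2} proves Theorems~\ref{thmB} and~\ref{thmC}; it makes no use of the Poisson operators of Section~\ref{biham}.

\section{The extended dispersionless 2D Toda hierarchy}\label{sec1}

\subsection{Analytic setting}

Tangent vectors to $M$ are pairs $X=(\pa_X\la,\pa_X\bla)$ in $\cH(D_\infty)\oplus z^{-1}\cH(D_0)$. Two vector fields will play a role:
\[
e=(-1,1),\qquad E=(\la-z\la',\ \bla-z\bla').
\]
A pair $(\omega,\bar\omega)$ of functions in $\cH(\Sc)$ represents the covector $X\mapsto\av{\omega\,\pa_X\la+\bar\omega\,\pa_X\bla}$. This covector is zero exactly when $\omega\in z^{-1}\cH(D_\infty)$ and $\bar\omega\in z^2\cH(D_0)$. The symbol $d$ denotes the differential along $M$, with $z$ and $\zeta$ fixed. Identities between forms are checked on finite-dimensional affine subspaces of $M$, where ordinary calculus applies.

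At a point of $M_1$ the argument principle shows that $\la/z$ has no zeros in $D_\infty$ and $z\bla$ has none in $D_0$. We take the branch of $\log(\la/z)$ that vanishes at infinity. Then
\begin{equation}\label{means}
\av{1/\la}=\av{1/\bla}=\av{\log(\la/z)}=0,\qquad \av{\log(z\bla)}=\log\bar u_{-1}=:u .
\end{equation}
The branches of $\log(z\bla)$ and $\log(w/z)$ are regarded as part of the data of a point, as is needed for $u$ to be a function. They determine $\log(w/\la)$ and $\log(\bla w)$ as elements of $\cH(\Sc)$.

Call a multivalued holomorphic function $F(\la,\bla)$ on $\{\la\bla w\neq0\}\subset\C^2$ \emph{admissible} if it is single-valued on the covering defined by $\log(w/\la)$ and $\log(\bla w)$. The $Q_{\ha,p}$ and their generating series are admissible, as are the partial derivatives $F_\la$, $F_\bla$ of an admissible $F$. We also write $F$ for $F(\la(z),\bla(z))\in\cH(\Sc)$, and $F'$ for its derivative in $z$. The functional $\av F$ on $M_1$ has differential $(F_\la,F_\bla)$. Since $\av{zF'}=0$,
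\begin{equation}\label{eE}
\pa_e\av F=\av{\cD F},\qquad \pa_E\av F=\av{\cN F},
\end{equation}
where $\cD=\pa_\bla-\pa_\la$ and $\cN=\la\pa_\la+\bla\pa_\bla$.

\begin{lemma}\label{DN}
Set $Q_{-1,-1}=-1/\la$, $Q_{v,-1}=1/\bla-1/\la$, $Q_{u,-1}=1$, and $Q_{\alpha,-1}=0$ for $\alpha\neq-1$. Then for $p\geq0$
\[
\cD Q_{\ha,p}=Q_{\ha,p-1},\qquad
\cN Q_{\ha,p}=\big(p+\mu_\ha+\tfrac12\big)Q_{\ha,p}+2\delta_{\ha,v}Q_{u,p-1}.
\]
\end{lemma}

\begin{proof}
The operator $\cD$ kills $w$ and sends each of $-\la$, $\bla$, $s$ to $1$. Hence $\cD A_0=1/\la$ and $\cD B_0=1/\bla$, while $c_p-c_{p-1}=1/p$ gives $\cD A_p=A_{p-1}$ and $\cD B_p=B_{p-1}$ for $p\geq1$. This proves the first formula. The second is Euler's identity for homogeneous functions, together with $\cN\log(\bla w)=2$.
\end{proof}

\subsection{The product of $1$-forms and the Lax formulation}

Write $\Lambda(z)$ for $\la(z)$ if $|z|>1$, and for $\bla(z)$ if $0<|z|<1$. The covector $(\omega,\bar\omega)$ is a superposition of the covectors $d\Lambda(\xi)$, namely
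\begin{equation}\label{super}
\frac1{2\pi i}\oint_{|\xi|=r}\omega(\xi)\,d\Lambda(\xi)\frac{d\xi}\xi
+\frac1{2\pi i}\oint_{|\xi|=1/r}\bar\omega(\xi)\,d\Lambda(\xi)\frac{d\xi}\xi
\end{equation}
with $r>1$ close to $1$. The commutative product on $T^*M$ is defined in~\cite[Section~1.3]{CDM} by
\begin{equation}\label{prod}
d\Lambda(\xi)\cdot d\Lambda(z)=\frac{\xi z}{\xi-z}\big(\Lambda'(\xi)\,d\Lambda(z)-\Lambda'(z)\,d\Lambda(\xi)\big),
\end{equation}
extended bilinearly through~\eqref{super}. As a function of $\xi$, the right-hand side is regular at $\xi=z$ and at $\infty$, and has at most a simple pole at $0$. So the extension depends neither on $r$ nor on the representing pairs.

Introduce the bracket $\{f,g\}_d=z(f'\,dg-g'\,df)$, with values in $1$-forms. Its value on the velocity $\hat\la_x$ of a loop is $\{f,g\}$.

\begin{lemma}\label{prodlax}
For admissible $F$,
\[
d\av F\cdot d\la(z)=-\{F_-,\la\}_d,\qquad d\av F\cdot d\bla(z)=\{F_+,\bla\}_d .
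\]
\end{lemma}

\begin{proof}
Fix $z\notin\Sc$, multiply~\eqref{super} for the pair $(F_\la,F_\bla)$ by $d\Lambda(z)$, and move both contours to $\Sc$. By the chain rule the two integrals add up to
\[
\frac z{2\pi i}\oint_{\Sc}\frac{F'(\xi)\,d\Lambda(z)-\Lambda'(z)\,dF(\xi)}{\xi-z}\,d\xi .
\]
The Cauchy integral of a function $f$ equals $f_+$ inside the circle and $-f_-$ outside. Both projections commute with $\pa_z$ and $d$.
\end{proof}

For $f\in\cH(\Sc)$ the function $\{f_-,\la\}$ is regular on $D_\infty$, and $\{f_+,\bla\}$ has on $D_0$ at most a simple pole at $0$. Thus $L(F)$ is a vector field on $\cL M_1$, and the lemma says that
\begin{equation}\label{Lprod}
\beta\big(L(F)\big)=\big(d\av F\cdot\beta\big)(\hat\la_x)\qquad\text{for every covector }\beta .
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}\label{closed}
For admissible $F$ and $G$, the $1$-form $\sigma=d\av F\cdot d\av G$ on $M_1$ is closed.
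\end{lemma}

\begin{proof}
By Lemma~\ref{prodlax}, the substitution $-F_-=F_+-F$ and the chain rule,
\begin{align*}
\sigma&=\big\langle G_\bla\{F_+,\bla\}_d-G_\la\{F_-,\la\}_d\big\rangle\\
&=\big\langle\{F_+,G\}_d+G_\la F_\bla\{\la,\bla\}_d\big\rangle .
\end{align*}
Let $\delta=d+dz\,\pa_z$ be the total differential in the variables $(\hat\la,z)$. The last formula reads
\[
\sigma(X)=\frac1{2\pi i}\oint_{\Sc}\Omega(\pa_z,X)\,dz,\qquad
\Omega=\delta F_+\wedge\delta G+G_\la F_\bla\,\delta\la\wedge\delta\bla .
\]
The first term of $\Omega$ is exact. The second is the pull-back of a holomorphic $2$-form in the two variables $\la,\bla$, so it is closed. Hence $\delta\Omega=0$, and for constant vector fields $X,Y$
\[
\pa_X\sigma(Y)-\pa_Y\sigma(X)=\frac1{2\pi i}\oint_{\Sc}\pa_z\big(\Omega(X,Y)\big)\,dz=0 .\qedhere
\]
\end{proof}

\subsection{Bi-Hamiltonian formulation}\label{biham}

The two Poisson brackets of the dispersionless 2D Toda hierarchy~\cite{C05,CDM} are $\{H,K\}_i=dH(P_i\,dK)$, with Poisson operators
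\begin{align*}
P_1(\omega,\bar\omega)&=L(\bar\omega-\omega)+(k_{\leq0},\ k_{>0}),\\
P_2(\omega,\bar\omega)&=L(\la\omega+\bla\bar\omega)+(-\la k_{\leq0},\ \bla k_{>0})+\av k\,(z\la',z\bla').
\end{align*}
Here $k=\{\la,\omega\}+\{\bla,\bar\omega\}$, and the subscripts select powers of $z$.

These formulas may be applied to any pair representing the covector. To see this, let $\omega=cz^{-1}+\dots\in z^{-1}\cH(D_\infty)$ and $\bar\omega\in z^2\cH(D_0)$. Then $k_{\leq0}=\{\la,\omega\}$, $k_{>0}=\{\bla,\bar\omega\}$, $\av k=c_x$ and $(\la\omega+\bla\bar\omega)_-=\la\omega-c$. Therefore
\begin{align*}
L(\bar\omega-\omega)&=-(k_{\leq0},\ k_{>0}),\\
L(\la\omega+\bla\bar\omega)&=(\la k_{\leq0},\ -\bla k_{>0})-c_x(z\la',z\bla'),
\end{align*}
and both operators give zero.

For the pair $(F_\la,F_\bla)$ we have $k=F_{\la\bla}(\{\la,\bla\}+\{\bla,\la\})=0$. So the Hamiltonian vector fields of $H=\int\av F\,dx$ are
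\begin{equation}\label{ham}
P_1\,dH=L(\cD F),\qquad P_2\,dH=L(\cN F).
\end{equation}

\subsection{Tau symmetry and commutativity}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The Hamiltonian form and the recursion follow from~\eqref{ham} and Lemma~\ref{DN}. By~\eqref{Lprod},
\[
\frac{\pa\theta_{\hb,q}}{\pa t^{\ha,p}}=\big(d\theta_{\ha,p}\cdot d\theta_{\hb,q}\big)(\hat\la_x).
\]
Tau symmetry is thus the commutativity of the product. The same formula shows that $\{H_{\hb,q},H_{\ha,p}\}_1$ is the integral along the loop of the closed form $d\theta_{\ha,p}\cdot d\theta_{\hb,q+1}$. It is therefore locally constant on $\cL M_1$, and the Hamiltonian flows commute.

The 2D Toda flows act on $\la$ and $\bla$ by $\{(\la^n)_+,\cdot\}$ and $\{(\bla^n)_-,\cdot\}$ for $n\geq1$, so they are $L(\la^n)$ and $-L(\bla^n)$. Now $\bla^n=n!\,Q_{u,n-1}$. Moreover $\la^n-(-\bla)^n$ is a polynomial in $w,s$ divisible by $w$, hence a finite combination of the $Q_{\alpha,p}$ with $\alpha\geq0$.
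\end{proof}

\section{The Principal hierarchy of $M_0$}\label{sec2}

\subsection{The metric and its flat coordinates}

We recall the rest of the Frobenius structure of $M_0$ from~\cite[Proposition~1.1 and Section~2]{CDM}. The unit is $e$ and the Euler field is $E$. The metric on covectors is
\[
\eta(\beta,\gamma)=(\beta\cdot\gamma)(e).
\]
It is invariant for the product and identifies $T^*M_0$ with $TM_0$. This identification sends $df$ to $\grad f$ and carries the product to vectors. Invariance then gives
\begin{equation}\label{inv}
\beta(X\cdot\grad f)=(df\cdot\beta)(X).
\end{equation}
The flat coordinates are $t^u=u$, $t^v=v:=\bar u_0$ and
\begin{equation}\label{flat}
t^\alpha=\frac1{2\pi i}\oint_\Gamma\log\frac{z(w)}w\;w^{-\alpha-1}\,dw,\qquad\alpha\in\Z,
\end{equation}
where $\Gamma=w(\Sc)$ and $z(w)$ is the inverse of $w(z)$. (The integrals~\eqref{flat} are the expansion coefficients of the inner and outer parts of $\log(z(w)/w)$, which is how they are introduced in~\cite{CDM}.) In the frame $\pa_\ha=\pa/\pa t^\ha$ the nonzero entries of the metric are $\eta_{\alpha,-1-\alpha}=\eta_{uv}=\eta_{vu}=1$. Lowering the index gives $t_\alpha=t^{-1-\alpha}$, $t_u=v$, $t_v=u$, and $\grad t_\ha=\pa_\ha$.

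\begin{lemma}\label{flatlem}
One has $t_\ha=\theta_{\ha,0}$. A tangent vector annihilated by all the $dt_\ha$ is zero.
\end{lemma}

\begin{proof}
For $\alpha\neq0$, integration by parts in~\eqref{flat} gives $t^\alpha=\av{w^{-\alpha}}/\alpha$. For $\alpha=0$ put $\ell=\log(z/w)$; from $\oint\ell\ell'\,dz=0$ we get $t^0=\av\ell$. Since $Q_{-1,0}=\log(\la/w)$, $Q_{v,0}=\log(\la\bla)$ and $Q_{u,0}=\bla$, the first claim follows from~\eqref{means}.

Now $\pa_Xt_\alpha=-\av{w^\alpha\pa_Xw}$ for all $\alpha\in\Z$. The Jordan curve $\Gamma$ surrounds the origin, so by Runge's theorem each $z^k$ is a uniform limit on $\Sc$ of Laurent polynomials in $w(z)$. If all $\pa_Xt_\alpha$ vanish, it follows that $\pa_Xw=0$. Then $\pa_X\bla=-\pa_X\la$ contains only the powers $z^0$ and $z^{-1}$, whose coefficients are $\pa_Xv$ and $e^u\pa_Xu$.
\end{proof}

The Levi-Civita connection is the one for which the $dt_\ha$ are parallel:
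\begin{equation}\label{LC}
dt_\ha(\nabla_XY)=\pa_X\big(dt_\ha(Y)\big).
\end{equation}
By the lemma this determines $\nabla_XY$, and we need no other description of it.\footnote{Its existence is part of the Frobenius structure. It also follows from one integration by parts: the vector whose derivatives of $w$, $u$, $v$ are $\pa_X\pa_Yw-z\big(\pa_Xw\,\pa_Yw/(zw')\big)'$, $\pa_X\pa_Yu$, $\pa_X\pa_Yv$ satisfies~\eqref{LC}.}

\subsection{Deformed flat coordinates}

\begin{proposition}\label{hess}
Let $f=\av F$ with $F$ admissible. Then on $M_0$
\[
\nabla_X\grad f=X\cdot\grad\pa_ef ,
\]
or equivalently $(\nabla_Xdf)(Y)=d(\pa_ef)(X\cdot Y)$.
\end{proposition}

\begin{proof}
Let $g=\av G$ with $G$ admissible. The form $\sigma=df\cdot dg$ is closed by Lemma~\ref{closed}, and $\sigma(e)=\eta(df,dg)$. Cartan's formula gives $d\,\eta(df,dg)=\Lie_e\sigma$. Translation along $e$ changes neither $\Lambda'$ nor $d\Lambda$, so it preserves the product~\eqref{prod}. Hence $\Lie_e$ obeys the Leibniz rule, and~\eqref{cartan} follows.

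By Lemma~\ref{flatlem} we may take $g=t_\ha$. Then $\pa_eg=\av{Q_{\ha,-1}}=\delta_{\ha,u}$ is constant, by Lemma~\ref{DN} and~\eqref{means}. Using~\eqref{LC}, \eqref{cartan} and~\eqref{inv} in turn,
\begin{align*}
dt_\ha(\nabla_X\grad f)&=\pa_X\,\eta(df,dt_\ha)\\
&=\big(d(\pa_ef)\cdot dt_\ha\big)(X)=dt_\ha(X\cdot\grad\pa_ef).
\end{align*}
This holds for all $\ha$, so the two vectors are equal by Lemma~\ref{flatlem}.
\end{proof}

The manifold $M_0$ has charge $1$. With $\cV=\frac12-\nabla E$, its deformed connection is
\[
\tilde\nabla_XY=\nabla_XY+\zeta X\cdot Y,\qquad
\tilde\nabla_{\pa_\zeta}Y=\pa_\zeta Y+E\cdot Y-\zeta^{-1}\cV Y .
\]
A function $y$ on $M_0\times\C^\times$, possibly multivalued in $\zeta$, is \emph{deformed flat} if $\tilde\nabla dy=0$. This means that for all vector fields $X,Y$ on $M_0$
\begin{align}
(\nabla_Xdy)(Y)&=\zeta\,dy(X\cdot Y),\label{df1}\\
\zeta\pa_\zeta\,dy(Y)&=\zeta\,dy(E\cdot Y)-dy(\cV Y).\label{df2}
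\end{align}

\begin{proposition}\label{defflat}
The functions~\eqref{y} are deformed flat.
\end{proposition}

\begin{proof}
Write $\equiv$ for equality up to a function of $\zeta$ alone. Lemma~\ref{DN}, \eqref{eE} and~\eqref{means} give
\begin{equation}\label{hom}
\pa_e\theta_\ha\equiv\zeta\theta_\ha,\qquad
\pa_E\theta_\ha\equiv\big(\zeta\pa_\zeta+\mu_\ha+\tfrac12\big)\theta_\ha+2\delta_{\ha,v}\,\zeta\theta_u .
\end{equation}
Hence each $y=y_\ha$ satisfies
\[
\pa_ey\equiv\zeta y,\qquad \pa_Ey\equiv\big(\zeta\pa_\zeta+\tfrac12\big)y .
\]
For $y_v$, the last term of~\eqref{hom} matches the derivative of $\log\zeta$.

At fixed $\zeta$ the function $y$ has the form $\av F$ with $F$ admissible. So the first relation and Proposition~\ref{hess} give~\eqref{df1}. Differentiating the second relation along $Y$ and using~\eqref{df1}, we find
\[
\big(\zeta\pa_\zeta+\tfrac12\big)dy(Y)=(\nabla_Ydy)(E)+dy(\nabla_YE)
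=\zeta\,dy(E\cdot Y)+dy(\nabla_YE),
\]
which is~\eqref{df2}.
\end{proof}

\subsection{The Levelt basis}

We use this term in the sense of~\cite{CM}, which follows~\cite{D99}; as there, operators are specified by their values on the frame $\pa_\ha$. Deformed flat functions $y_\ha$ form a \emph{Levelt basis} if the fundamental matrix $\cY:\pa_\ha\mapsto\grad y_\ha$ has the form
\[
\cY=\Theta(\zeta)\,\zeta^{\cV}\zeta^R .
\]
Here $\Theta$ is holomorphic at $\zeta=0$ with $\Theta(0)=1$, and $R=R_1+R_2+\cdots$ is constant and nilpotent, with $[\cV,R_k]=kR_k$ and $R_k$ symmetric for odd $k$, skew-symmetric for even $k$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
At $\zeta=0$, formula~\eqref{hom} says that $\pa_Et_\hb-(\mu_\hb+\frac12)t_\hb$ is constant. By~\eqref{LC} this gives $dt_\hb(\cV X)=-\mu_\hb\,dt_\hb(X)$. Since $dt_\hb(\pa_\ha)=\eta_{\ha\hb}$ vanishes unless $\mu_\ha=-\mu_\hb$, we conclude that $\cV\pa_\ha=\mu_\ha\pa_\ha$.

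Define
\[
R\,\pa_\ha=2\delta_{\ha,v}\,\pa_u,\qquad \Theta(\zeta)\,\pa_\ha=\grad\theta_\ha(\zeta).
\]
Then $\Theta$ is entire in $\zeta$, and $\Theta(0)=1$ by Lemma~\ref{flatlem}. Clearly $R^2=0$. The form $\eta(RX,Y)=2\,\pa_Xv\,\pa_Yv$ is symmetric, and $[\cV,R]=R$ because $\mu_u-\mu_v=1$. So $R=R_1$ has the required properties. Finally
\[
\zeta^{\cV}\zeta^R\,\pa_\ha=\zeta^{\mu_\ha}\pa_\ha+2\delta_{\ha,v}\,\zeta^{1/2}\log\zeta\;\pa_u ,
\]
and $\Theta$ maps this vector to the gradient of~\eqref{y}. Together with Proposition~\ref{defflat} this proves the theorem.
\end{proof}

\subsection{The Principal hierarchy}

The Principal hierarchy consists of the Hamiltonian flows of the functionals $\int\theta_{\ha,p+1}\,dx$, $p\geq0$, for the hydrodynamic bracket of $\eta$. In flat coordinates it reads
\[
\frac{\pa t_\hb}{\pa t^{\ha,p}}=\pa_x\big(\pa_\hb\theta_{\ha,p+1}\big).
\]

\begin{proof}[Proof of Theorem~\ref{thmC}]
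By~\eqref{LC} this flow is the vector field $\nabla_{\hat\la_x}\grad\theta_{\ha,p+1}$. Lemma~\ref{DN} gives $\pa_e\theta_{\ha,p+1}=\theta_{\ha,p}$. Proposition~\ref{hess}, followed by~\eqref{inv} and~\eqref{Lprod}, now yields
\[
\nabla_{\hat\la_x}\grad\theta_{\ha,p+1}=\hat\la_x\cdot\grad\theta_{\ha,p}=L(Q_{\ha,p}).\qedhere
\]
\end{proof}

\begin{remark}
The existence of a potential for $M_0$ was not used, and its integrability condition follows from what we have proved. Proposition~\ref{hess} for $f=\theta_{\hat\gamma,1}$ gives $\eta(\pa_\ha\cdot\pa_\hb,\pa_{\hat\gamma})=\pa_\ha\pa_\hb\theta_{\hat\gamma,1}$. So the derivatives of the structure constants are symmetric in all four indices.
\end{remark}

\section*{Concluding remarks}

The proof of Proposition~\ref{hess} needs only a family of functions that contains the flat coordinates and whose differentials have closed products, together with the invariance of the product under the unit field. It is natural to ask whether it shortens in the same way the computations for the manifolds of~\cite{Ma,MWZ}.

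Since the spectrum of $M_0$ is resonant, the Levelt basis is not unique. A remark in~\cite{CM} describes a second basis, normalized by an orthogonality condition, which we have not discussed here. We only note that~\eqref{cartan} and~\eqref{hom} show at once that the pairings $\eta\big(d\theta_\ha(-\zeta),d\theta_\hb(\zeta)\big)$ are locally constant on $M_0$.

\begin{thebibliography}{99}

\bibitem{C05}
G.~Carlet, \emph{The Hamiltonian structures of the two-dimensional Toda lattice and $R$-matrices}, Lett. Math. Phys. \textbf{71} (2005), 209--226.

\bibitem{CDM}
G.~Carlet, B.~Dubrovin, L.~Ph.~Mertens, \emph{Infinite-dimensional Frobenius manifolds for $2+1$ integrable systems}, Math. Ann. \textbf{349} (2011), 75--115; arXiv:0902.1245.

\bibitem{CM}
G.~Carlet, L.~Ph.~Mertens, \emph{Principal hierarchies of infinite-dimensional Frobenius manifolds: the extended 2D Toda lattice}, Adv. Math. \textbf{278} (2015), 137--181; arXiv:1109.5343.

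\bibitem{D96}
B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 120--348.

\bibitem{D99}
B.~Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in: The Painlev\'e property, Springer, 1999, 287--412.

\bibitem{DLZ}
B.~Dubrovin, S.-Q.~Liu, Y.~Zhang, \emph{Bihamiltonian cohomologies and integrable hierarchies II: the tau structures}, Comm. Math. Phys. \textbf{361} (2018), 467--524.

\bibitem{DZ01}
B.~Dubrovin, Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

\bibitem{Kr}
I.~Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. \textbf{47} (1994), 437--475.

\bibitem{Ma}
S.~Ma, \emph{Principal hierarchy of infinite-dimensional Frobenius manifold underlying the extended Kadomtsev--Petviashvili hierarchy}, arXiv:2309.10389.

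\bibitem{MWZ}
S.~Ma, C.-Z.~Wu, D.~Zuo, \emph{Infinite-dimensional Frobenius manifolds and extensions of genus-zero Whitham hierarchies}, arXiv:2406.08239.

\bibitem{Ro}
P.~Rossi, \emph{The double ramification hierarchy of the relative projective line and the 2D-Toda hierarchy}, arXiv:2612.37202.

\bibitem{Sz}
B.~M.~Szablikowski, \emph{Classical $r$-matrix like approach to Frobenius manifolds, WDVV equations and flat metrics}, arXiv:1304.2075.

\bibitem{TT95}
K.~Takasaki, T.~Takebe, \emph{Integrable hierarchies and dispersionless limit}, Rev. Math. Phys. \textbf{7} (1995), 743--808.

\end{thebibliography}

\end{document}
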